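\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[french,english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\dn}{\partial_\nu}
\newcommand{\into}{\int_\Omega}
\newcommand{\hn}[1]{\|#1\|_{H_\la}}
\DeclareMathOperator{\dv}{div}

\title{Pohozaev identity and observability for operators with a boundary
singularity: a short proof\\[2ex]
\large Identit\'e de Pohozaev et observabilit\'e en pr\'esence d'une
singularit\'e au bord~: une preuve courte}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be a smooth bounded domain in a half-space of $\rr^N$,
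$N\ge1$, touching the boundary of the half-space at the origin, and let
$A_\la=-\Delta-\la/|x|^2$ with $\la\le N^2/4$. This Note gives a short
proof of Cazacu's observability and controllability theorems for the
corresponding wave equation, and of the Pohozaev identity behind them.
On each sphere centred at the pole, the energy is the sum of two
nonnegative quantities and the Pohozaev flux is proportional to their
difference. Thanks to this, the critical value of $\la$ needs no separate
treatment and no compactness argument is used. We obtain the observability
constant $1/(T-2R_\Omega)$, where $R_\Omega=\sup_\Omega|x|$, and we show
that observability can fail at $T=2R_\Omega$.

\medskip
\begin{otherlanguage}{french}
\noindent\textbf{R\'esum\'e.}
On donne une preuve courte des th\'eor\`emes d'observabilit\'e et de
contr\^olabilit\'e de Cazacu pour l'\'equation des ondes avec un potentiel
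$\la/|x|^2$, $\la\le N^2/4$, dont le p\^ole est au bord du domaine. La
constante obtenue est explicite, et l'observabilit\'e peut \^etre en
d\'efaut au temps $T=2R_\Omega$.
\end{otherlanguage}
\end{abstract}

\begin{otherlanguage}{french}
\section*{Version fran\c{c}aise abr\'eg\'ee}
Posons $Pu=x\cdot\n u+\frac{N-2}{2}u$. Sur la sph\`ere $|x|=s$,
l'\'energie de Hardy se d\'ecompose en une partie radiale $a(s)$ et une
partie angulaire $b(s)$, toutes deux positives lorsque $\Omega$ est contenu
dans un demi-espace (Lemme~\ref{hardy}). Le flux du champ de Pohozaev \`a
travers cette sph\`ere vaut $s(a(s)-b(s))$. Comme $a+b$ est int\'egrable,
l'erreur de troncature pr\`es du p\^ole tend vers z\'ero, m\^eme pour
$\la=N^2/4$ (Th\'eor\`eme~\ref{poho}). La m\^eme d\'ecomposition majore
$\|Pu\|_{L^2}$ sans terme de reste. L'argument de Komornik fournit alors
l'observabilit\'e pour $T>2R_\Omega$ (Th\'eor\`eme~\ref{obs}), d'o\`u la
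contr\^olabilit\'e exacte (Th\'eor\`eme~\ref{control}). La
Proposition~\ref{endpoint} montre qu'on ne peut pas, en g\'en\'eral, prendre
$T=2R_\Omega$.
\end{otherlanguage}

\section{Introduction}

Throughout, $\Omega\subset\{x\in\rr^N: x_N>0\}$, $N\ge1$, is a smooth
bounded domain whose boundary $\Gamma$ contains the origin. This is the
configuration called C1 in \cite{note}. We write $\nu$ for the outward unit
normal and set
\[
R=R_\Omega=\sup_{x\in\Omega}|x|,\qquad
\Gamma_0=\{x\in\Gamma: x\cdot\nu\ge0\},\qquad
A_\la=-\Delta-\frac{\la}{|x|^2},\quad \la\le\la(N):=\frac{N^2}{4}.
\]

For a pole inside the domain, Vancostenoble and Zuazua \cite{VaZu} proved
exact boundary controllability of the wave equation up to the Hardy constant
$(N-2)^2/4$, by combining multipliers with a sharp Hardy inequality. The main
result of Cazacu's Note \cite{note}, proved in detail in \cite{jfa}, is that
a pole on the boundary allows the whole range $\la\le\la(N)$: the energy of a
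solution is controlled by its normal derivative on $(0,T)\times\Gamma_0$, with
weight $x\cdot\nu$, as soon as $T>2R$. We know of no other proof of this
theorem. The recent works \cite{wei,yang} concern different operators, namely
potentials singular on the whole boundary and principal parts that degenerate
at a boundary point.

The proof in \cite{note,jfa} has two long steps. The first is the Pohozaev
identity for $\la=\la(N)$, where $|\n u|^2$ and $u^2/|x|^2$ need not be
integrable. It is reached through subcritical values of $\la$, by means of an
abstract approximation lemma, pointwise bounds for $u$ and $\n u$ obtained
from supersolutions and rescaling, and an approximation of $A_\la u$ by smooth
functions. The second is the passage from the multiplier identity to
observability. It uses a weighted Hardy inequality with an $L^2$ remainder,
followed by a compactness--uniqueness argument.

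Here both steps are replaced by the pair of pointwise identities
\eqref{sum}--\eqref{diff}. They make the plain cut-off argument work for all
$\la\le\la(N)$ at once, and they bound the multiplier with no remainder. We
use no result of \cite{note,jfa}. Apart from standard Hilbert space theory,
the proof needs only the first nonzero eigenvalue of the sphere and $H^2$
regularity for the Dirichlet Laplacian.

The individual tools are known. Polar coordinates are the usual route to
Hardy inequalities in cones, see e.g.\ \cite{FM}. The substitution
$u=|x|^{-(N-2)/2}w$, which underlies our radial energy, is used in
\cite{BV,VzZu}, and the resulting correction to the critical norm is studied
in \cite{VzZo}. The Pohozaev vector field is classical; for its use with a
boundary pole see e.g.\ \cite[Appendix A]{GMR}. Avoiding compactness by
computing the $L^2$ norm of the multiplier exactly is Komornik's idea
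\cite{kom}. For the trace estimates we keep the multiplier of \cite{note}.
What we add is the remark that the two nonnegative spherical energies also
express the Pohozaev flux, and the short proof that results from it.

One point of the original statement needs correction. Theorem~5 of \cite{note}
is printed with $T\ge2R$, whereas Remark~1 and Theorem~7 there have $T>2R$.
The strict inequality is the right one: Proposition~\ref{endpoint} gives a
counterexample at $T=2R$ with $N=1$.

\section{The space $H_\la$, spherical energies and elliptic results}

\noindent\textbf{Notations.}
Functions are real valued, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to
$L^2(\Omega)$. The letter $C$ denotes constants depending only on $\Omega$.
We put
\[
r=|x|,\qquad V=\frac{\la}{r^2},\qquad \kappa=\frac{N-2}{2},\qquad
Pu=x\cdot\n u+\kappa u,
\]
and we split $|\n u|^2=u_r^2+|\n_\tau u|^2$ into its radial and angular parts.
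Boundary integrals are taken over $\Gamma\setminus\{0\}$. Since $\Gamma$ is
smooth and passes through the origin,
\begin{equation}\label{geom}
|x\cdot\nu|\le Cr^2\quad\text{on }\Gamma.
\end{equation}
We fix $q\in C^1(\overline\Omega;\rr^N)$ with $q=\nu$ on $\Gamma$, and set
$X=r^2q$. Finally $\theta_\eps(r)=\theta(r/\eps)$, where $\theta$ is smooth and
nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Thus
$|r\theta_\eps'(r)|\le C$.

\medskip
As in \cite{note}, $H_\la$ is the completion of $C_0^\infty(\Omega)$ for the
norm given by $\hn{u}^2=\into(|\n u|^2-Vu^2)\,dx$. Its positivity will be
seen in Lemma~\ref{hardy}. Consider the densities
\[
\alpha=\frac{(Pu)^2}{r^2}=\Big(u_r+\kappa\frac ur\Big)^2,\qquad
\beta=|\n_\tau u|^2-(\la-\kappa^2)\frac{u^2}{r^2}.
\]
Expanding the square and using $\dv(x/r^2)=2\kappa/r^2$, we find
\begin{align}
\alpha+\beta&=|\n u|^2-Vu^2+\kappa\dv\Big(\frac{x\,u^2}{r^2}\Big),\label{sum}\\
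\alpha-\beta&=\frac2r\,Pu\;u_r-\big(|\n u|^2-Vu^2\big).\label{diff}
\end{align}
Let $a_u(s)$ and $b_u(s)$ be the integrals of $\alpha$ and $\beta$ over
$\Omega\cap\{r=s\}$ with respect to surface measure. For $N=1$ these are the
values at $x=s$.

\begin{lemma}[Hardy inequalities]\label{hardy}
The space $H_\la$ embeds in $L^2(\Omega)$. Its elements are of class $H^1$
away from the origin and vanish on $\Gamma\setminus\{0\}$. Every $u\in H_\la$
satisfies
\begin{gather}
a_u\ge0,\quad b_u\ge0\quad\text{a.e.},\qquad
\int_0^R(a_u+b_u)\,ds=\hn{u}^2,\label{ab}\\
\|Pu\|\le R\hn{u},\qquad (Pu,u)=-\|u\|^2,\label{P}\\
\into\Big(r|\n u|^2+(1+|\la|)\frac{u^2}{r}\Big)dx\le C\hn{u}^2.\label{weight}
\end{gather}
\end{lemma}

\begin{proof}
First let $u\in C_0^\infty(\Omega)$, and note that $\la-\kappa^2\le N-1$. For
$N=1$ this says that $b_u\ge0$. For $N\ge2$, extend $u$ by zero to the
half-space and then as an odd function of $x_N$. The extension has mean zero
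on each sphere $\{r=s\}$, whose first nonzero eigenvalue is $(N-1)/s^2$. So
again $b_u\ge0$. Integrating \eqref{sum} against $r^p$ gives
\begin{equation}\label{moments}
\into r^p|\n u|^2dx=\int_0^Rs^p(a_u+b_u)\,ds+(\la+p\kappa)\into r^{p-2}u^2dx.
\end{equation}
The case $p=0$ is \eqref{ab}, and it implies
$\|Pu\|\le R\|Pu/r\|\le R\hn u$. Since $\dv x=N$ and $\dv(x/r)=(N-1)/r$,
integration by parts yields
\[
(Pu,u)=-\|u\|^2,\qquad (Pu,u/r)=-\frac12\into\frac{u^2}{r}\,dx.
\]
The first equality completes \eqref{P} and shows that $\|u\|\le R\hn u$. The
second then gives
\[
\into \frac{u^2}{r}\,dx\le2\|Pu/r\|\,\|u\|\le2R\hn u^2.
\]
Now \eqref{moments} with $p=1$ bounds $\into r|\n u|^2dx$, because
$\la\le\la(N)$. This proves \eqref{weight} for $\la\ge0$. For $\la<0$ we add
that $|\la|\into u^2/r\,dx\le R\into|V|u^2dx\le R\hn u^2$.

Next let $(u_n)$ be a Cauchy sequence of test functions. By \eqref{weight},
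$u_n$ converges in $L^2$ to a function $u$, and $r^{1/2}\n u_n\to r^{1/2}\n u$
in $L^2$. If $u=0$, then
$\langle u_n,\varphi\rangle_{H_\la}=(u_n,A_\la\varphi)\to0$ for every test
function $\varphi$, so $(u_n)$ represents $0$ in $H_\la$. This gives the
embedding. The boundary condition, \eqref{P} and \eqref{weight} pass to the
limit. Moreover $a_{u_n}\to a_u$ and $b_{u_n}\to b_u$ in $L^1(\eps,R)$ for each
$\eps>0$. Hence $a_u,b_u\ge0$ and $\int_0^R(a_u+b_u)\,ds\le\hn u^2$. The left
side is therefore a continuous quadratic form on $H_\la$, and equality
follows by density.
\end{proof}

\begin{remark}
For $p=2$ and $\la=\la(N)$, formula \eqref{moments} gives Theorem~6 of
\cite{note} in the case C1, with the explicit constant $N^2/4+N-2$ in front of
$\|u\|^2$. We shall not need that inequality.
\end{remark}

Let $D(A_\la)=\{u\in H_\la: A_\la u\in L^2(\Omega)\}$. On this domain
$A_\la$ is the positive self-adjoint operator associated with the form
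$\hn\cdot^2$. In particular $(A_\la u,u)=\hn u^2$. If $u\in D(A_\la)$, then
$\theta_\eps u\in H_0^1(\Omega)$ and $\Delta(\theta_\eps u)\in L^2(\Omega)$, so
$\theta_\eps u\in H^2(\Omega)$. Thus $u$ is of class $H^2$ up to the boundary
away from the origin, and $\n u=(\dn u)\nu$ on $\Gamma\setminus\{0\}$. This
justifies the divergence theorem in the next two proofs, where all vector
fields are cut off near the origin.

\begin{theorem}[Trace regularity]\label{trace}
If $u\in D(A_\la)$, then $r\,\dn u\in L^2(\Gamma)$ and
\begin{equation}\label{tr}
\int_\Gamma r^2(\dn u)^2d\sigma\le-2(A_\la u,X\cdot\n u)+C\hn u^2 .
\end{equation}
In particular,
$\int_\Gamma r^2(\dn u)^2d\sigma\le C\big(\hn u^2+\|A_\la u\|^2\big)$.
\end{theorem}

\begin{proof}
Let $Y=\theta_\eps X$. Integrating the divergence of
$2(Y\cdot\n u)\n u-(|\n u|^2-Vu^2)Y$ gives Rellich's identity
\begin{multline*}
\int_\Gamma\theta_\eps r^2(\dn u)^2d\sigma+2(A_\la u,Y\cdot\n u)\\
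=\into\Big(2\sum_{i,j}\partial_iY_j\,\partial_iu\,\partial_ju
-|\n u|^2\dv Y+u^2\dv(VY)\Big)dx.
\end{multline*}
Uniformly in $\eps$ we have $|\partial_iY_j|\le Cr$ and
$|\dv(VY)|\le C|\la|/r$. By \eqref{weight}, the right side is at most
$C\hn u^2$, and also $\|X\cdot\n u\|\le C\hn u$. Let $\eps\to0$, using
monotone convergence on $\Gamma$ and dominated convergence in $\Omega$.
\end{proof}

\begin{theorem}[Pohozaev identity]\label{poho}
For every $\la\le\la(N)$ and every $u\in D(A_\la)$,
\begin{equation}\label{po}
\frac12\int_\Gamma(x\cdot\nu)(\dn u)^2d\sigma=-(A_\la u,Pu)
=-(A_\la u,x\cdot\n u)-\frac{N-2}{2}\hn u^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $F=2Pu\,\n u-(|\n u|^2-Vu^2)\,x$. From
\[
\dv(2Pu\,\n u)=2Pu\,\Delta u+\dv(|\n u|^2x),\qquad \dv(Vu^2x)=2Vu\,Pu,
\]
we get $\dv F=-2A_\la u\,Pu$. On $\Gamma\setminus\{0\}$ we have
$F\cdot\nu=(x\cdot\nu)(\dn u)^2$. By \eqref{diff}, the radial component of
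$F$ is $r(\alpha-\beta)$. The divergence theorem for $\theta_\eps F$ therefore
reads
\[
\int_\Gamma\theta_\eps(x\cdot\nu)(\dn u)^2d\sigma+2(A_\la u,\theta_\eps Pu)
=\int_\eps^{2\eps}s\,\theta_\eps'(s)\,\big(a_u(s)-b_u(s)\big)\,ds .
\]
By \eqref{ab}, the right side is at most $C\int_\eps^{2\eps}(a_u+b_u)\,ds$ in
absolute value, and this tends to $0$ with $\eps$. On the left we use
dominated convergence, which is allowed by \eqref{geom},
Theorem~\ref{trace} and \eqref{P}. This proves the first equality. The second
follows from $(A_\la u,u)=\hn u^2$.
\end{proof}

\section{Consequences for controllability}

The controlled system is
\begin{equation}\label{wave}
\begin{cases}
u_{tt}-\Delta u-\la u/|x|^2=0&\text{in }(0,T)\times\Omega,\\
u=h\chi_{\Gamma_0}&\text{on }(0,T)\times\Gamma,\\
(u,u_t)|_{t=0}=(u_0,u_1)\in L^2(\Omega)\times H_\la',
\end{cases}
\end{equation}
where $H_\la'$ is the dual of $H_\la$. Its adjoint is
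\begin{equation}\label{adj}
v_{tt}+A_\la v=0,\qquad (v,v_t)|_{t=0}=(v_0,v_1)\in H_\la\times L^2(\Omega).
\end{equation}
By the spectral theorem, \eqref{adj} defines a unitary group on
$H_\la\times L^2(\Omega)$, so that
\[
E:=\hn{v(t)}^2+\|v_t(t)\|^2=\hn{v_0}^2+\|v_1\|^2 .
\]
Data in the dense subspace $D(A_\la)\times H_\la$ give \emph{strong} solutions,
which belong to $C(\rr;D(A_\la))\cap C^1(\rr;H_\la)\cap C^2(\rr;L^2(\Omega))$.

The multiplier is $Mv=Pv+\frac12v=x\cdot\n v+\frac{N-1}2v$. By \eqref{P}, every
$w\in H_\la$ satisfies
\begin{equation}\label{M}
(Mw,w)=-\frac12\|w\|^2,\qquad
\|Mw\|^2=\|Pw\|^2-\frac34\|w\|^2\le R^2\hn w^2 .
\end{equation}

\begin{theorem}[Hidden regularity]\label{hidden}
Let $T>0$. The map $(v_0,v_1)\mapsto r\,\dn v$, defined for strong solutions,
extends continuously from $H_\la\times L^2(\Omega)$ to
$L^2((0,T)\times\Gamma)$. Every solution of \eqref{adj} satisfies
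\begin{gather}
\int_0^T\!\!\int_\Gamma r^2(\dn v)^2d\sigma\,dt\le C(1+T)E,\label{hid}\\
\int_0^T\!\!\int_\Gamma(x\cdot\nu)(\dn v)^2d\sigma\,dt
=TE+2\,(v_t,Mv)\Big|_0^T .\label{mult}
\end{gather}
\end{theorem}

\begin{proof}
Let $v$ be a strong solution. The operator $X\cdot\n$ is bounded from $H_\la$
to $L^2$, and $2(w,X\cdot\n w)=-\into w^2\dv X\,dx$ for $w\in H_\la$, by
density. Hence
\[
-2(A_\la v,X\cdot\n v)=2\frac d{dt}(v_t,X\cdot\n v)+\into v_t^2\dv X\,dx .
\]
Insert this in \eqref{tr} and integrate in time. Since
$|(v_t,X\cdot\n v)|\le CE$, we obtain \eqref{hid}. Next, \eqref{po} and
\eqref{M} give
\[
2\frac d{dt}(v_t,Mv)=-2(A_\la v,Pv)-(A_\la v,v)+2(v_t,Mv_t)
=\int_\Gamma(x\cdot\nu)(\dn v)^2d\sigma-E,
\]
which integrates to \eqref{mult}. The extension to all data follows from
\eqref{hid}. By \eqref{geom} and \eqref{M}, both sides of \eqref{mult} are
continuous in the data, so \eqref{mult} extends as well.
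\end{proof}

We can now prove the main theorem.

\begin{theorem}[Observability]\label{obs}
Let $\la\le\la(N)$ and $T>2R_\Omega$. For all
$(v_0,v_1)\in H_\la\times L^2(\Omega)$, the solution of \eqref{adj} satisfies
\begin{equation}\label{ob}
\hn{v_0}^2+\|v_1\|^2\le\frac1{T-2R_\Omega}
\int_0^T\!\!\int_{\Gamma_0}(x\cdot\nu)(\dn v)^2d\sigma\,dt .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{M}, at every time $2|(v_t,Mv)|\le2R\|v_t\|\hn v\le RE$. So the right
side of \eqref{mult} is at least $(T-2R)E$. Replacing $\Gamma$ by $\Gamma_0$
can only increase the left side.
\end{proof}

Controllability follows by Lions' Hilbert Uniqueness Method \cite{lions}. For
$h$ with $h/r\in L^2((0,T)\times\Gamma_0)$, the solution of \eqref{wave} is
defined by transposition: for $0\le t\le T$ and every solution $v$ of
\eqref{adj},
\begin{equation}\label{transp}
\langle u_t(t),v(t)\rangle-(u(t),v_t(t))
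=\langle u_1,v_0\rangle-(u_0,v_1)-\int_0^t\!\!\int_{\Gamma_0}h\,\dn v\,d\sigma\,dt',
\end{equation}
where $\langle\cdot,\cdot\rangle$ pairs $H_\la'$ with $H_\la$. By \eqref{hid},
the right side is a bounded linear form in
$(v(t),v_t(t))\in H_\la\times L^2(\Omega)$. It therefore determines
$(u(t),u_t(t))\in L^2(\Omega)\times H_\la'$ uniquely.

\begin{theorem}[Controllability]\label{control}
Let $\la\le\la(N)$ and $T>2R_\Omega$. Given $(u_0,u_1)$ and
$(\overline u_0,\overline u_1)$ in $L^2(\Omega)\times H_\la'$, there is
$h\in L^2((0,T)\times\Gamma_0)$, with $h/r$ also in this space, for which the
solution of \eqref{wave} satisfies
$(u(T),u_t(T))=(\overline u_0,\overline u_1)$.
\end{theorem}

\begin{proof}
Identify solutions of \eqref{adj} with their data. By \eqref{geom},
\eqref{hid} and \eqref{ob}, the bilinear form
$\int_0^T\int_{\Gamma_0}(x\cdot\nu)\,\dn w\,\dn v\,d\sigma\,dt$ is an equivalent
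scalar product on $H_\la\times L^2(\Omega)$. The Riesz theorem gives a
solution $w$ of \eqref{adj} such that, for all solutions $v$,
\[
\int_0^T\!\!\int_{\Gamma_0}(x\cdot\nu)\,\dn w\,\dn v\,d\sigma\,dt
=\langle u_1,v_0\rangle-(u_0,v_1)
-\langle\overline u_1,v(T)\rangle+(\overline u_0,v_t(T)).
\]
Take $h=(x\cdot\nu)\,\dn w$. Then $h/r$ is square integrable by \eqref{geom}
and \eqref{hid}, and hence so is $h$. Formula \eqref{transp} at $t=T$ shows
that the target is reached.
\end{proof}

\noindent\textbf{The limiting time.}
It remains to show that $T=2R_\Omega$ cannot be included in
Theorem~\ref{obs}, whatever the constant. This is independent of the proofs
above. The example is the radial wave equation in a disc, whose behaviour at
the critical time was studied by Avdonin and Ivanov \cite{AI}. The binomial
series used below is the classical device for showing that the constant in
Kadec's $1/4$ theorem is sharp, see \cite[Chapter 3]{young}.

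\begin{proposition}\label{endpoint}
Let $N=1$, $\Omega=(0,1)$ and $\la=1/4$. There are strong solutions of
\eqref{adj} for which $E\to\infty$ while $\int_0^2v_x(t,1)^2dt$ stays bounded.
\end{proposition}

\begin{proof}
Let $j_0<j_1<\cdots$ be the positive zeros of the Bessel function $J_0$. It is
classical that $j_k=(k+\frac34)\pi+O(\frac1{k+1})$. For test functions
$\hn{\sqrt x\,w}^2=\int_0^1x\,w'^2dx$, so a logarithmic cut-off at $0$ shows
that $\sqrt x\,J_0(j_kx)\in H_\la$. This function is an eigenfunction of
$A_\la$ with eigenvalue $j_k^2$. Let $\phi_k$ be its multiple with
$\|\phi_k\|=1$ and $\phi_k'(1)>0$. By \eqref{po} and \eqref{P},
$\phi_k'(1)=\sqrt2\,j_k$.

Write $(1+z)^{-1/2}=\sum_{k\ge0}c_kz^k$, so that $|c_k|\sim(\pi k)^{-1/2}$. For
$\frac12\le\rho<1$ put
\[
v(t,x)=\sum_{k\ge0}\frac{c_k\rho^k}{j_k}\cos\big(j_k(t-1)\big)\,\phi_k(x).
\]
This is a strong solution, and $E=\sum c_k^2\rho^{2k}\to\infty$ as $\rho\to1$.
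Set $y=\pi(t-1)$ and $z=1+\rho e^{iy}$. Since $\sum|c_k|/(k+1)<\infty$, we have,
uniformly in $\rho$ and in $y\in(-\pi,\pi)$,
\[
v_x(t,1)=\sqrt2\sum_{k\ge0}c_k\rho^k\cos\big(j_k(t-1)\big)
=\sqrt2\,\operatorname{Re}\zeta+O(1),\qquad \zeta=e^{3iy/4}z^{-1/2}.
\]
Let $c=\cos(y/2)\in(0,1]$. Then $|z|^2=(1-\rho)^2+4\rho c^2$, so
$|z|\le1-\rho+2c$. Using $\cos(3y/2)=4c^3-3c$, we get
\[
2(\operatorname{Re}\zeta)^2=|\zeta|^2+\operatorname{Re}(\zeta^2)
=\frac{|z|+4c^3-3c+\rho c}{|z|^2}
\le\frac{1-\rho+4c^3}{|z|^2}\le\frac{1-\rho^2}{|z|^2}+\frac1\rho .
\]
The first term on the right is the Poisson kernel, whose integral over
$(-\pi,\pi)$ is $2\pi$. Hence $v_x(\cdot,1)$ is bounded in $L^2(0,2)$.
\end{proof}

We make no claim about the time $T=2R_\Omega$ when $N\ge2$.

\medskip
\noindent\textbf{Schr\"odinger equation.}
In \cite{note}, controllability of the Schr\"odinger equation in arbitrarily
short time is deduced from the estimates for the wave equation through the
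abstract theory of \cite{TW}. Theorems~\ref{hidden} and~\ref{obs} supply those
estimates, and we have nothing to change in that deduction.

\end{document}
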